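# The Mim-Width of Classes Defined by Two Large or Two Connected Forbidden Induced Subgraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Brettell, Horsfield, Munaro, Paesani and Paulusma asked for which graphs $H_1,H_2$ the class of $(H_1,H_2)$-free graphs has bounded mim-width. They answered this when $H_1$ and $H_2$ have at most eight vertices in total. We answer it when $H_1$ and $H_2$ each have at least seven vertices: exactly four families of pairs are bounded.

We also classify all pairs that contain $P_5$, and all pairs of connected graphs other than the triangle and the paw. This settles the infinite family of connected pairs that was left open. In every bounded case, a branch decomposition of constant mim-width can be found in polynomial time.

Our main lower bounds come from a construction that hides a subdivided expander inside an almost complete graph, by grouping distant edges into induced matchings.

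## 1 Introduction

A width parameter can explain at once why many problems are easy on a graph class. It is therefore useful to know exactly which classes have bounded width. We study this question for mim-width, which was introduced by Vatshelle [17] and is bounded whenever clique-width is.

### 1.1 Algorithmic Implications

Given a branch decomposition of constant mim-width, one can solve Independent Set, Dominating Set, $k$-Colouring and all other LC-VSVP problems in polynomial time [1, 10]. The same holds for the problems expressible in the logic of Bergougnoux, Dreier and Jaffke [3].

Finding good decompositions is hard in general. Deciding mim-width at most $k$ is NP-complete for a fixed $k$ [2], even for $k=2$ [12], and constant-factor approximation is NP-hard [4]. We say that the mim-width of a class is *bounded and quickly computable* if decompositions of constant mim-width can be found in polynomial time for its members.

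### 1.2 Mim-Width of Bigenic Classes

A class is *bigenic* if it is defined by two forbidden induced subgraphs. For clique-width, the survey [11] lists only five open bigenic cases. The study for mim-width was begun in [8]. Together with [9], that paper gives three two-parameter families of bounded mim-width:

$$(sP_1+P_5,\;K_r),\qquad (tP_2,\;K_r\boxminus P_1),\qquad (sP_1+P_2,\;K_r\boxminus K_r).$$

Notation is explained in Section 2. Munaro and Yang [15] later treated many pairs in which one graph is complete or edgeless.

### 1.3 Our Focus

We consider two questions. The first is whether further families of this kind exist. The second is Open Problem 2 of [8], which concerns pairs of connected graphs. It consists of the infinite family $(P_5,\overline{K_{1,r}+sP_1})$ with $s\in\{1,2\}$, and finitely many other pairs.

### 1.4 Our Results and Methodology

Our first theorem shows that the three families above are the only ones once both graphs have at least eight vertices. For seven vertices there is exactly one more.

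**Theorem 1.** *Let $H_1$ and $H_2$ have at least seven vertices each. The class of $(H_1,H_2)$-free graphs has bounded mim-width if and only if, up to exchanging $H_1$ and $H_2$, one of the following holds for some $r,s,t$:*

1. *$H_1\subseteq_i sP_1+P_5$ and $H_2=K_r$;*
2. *$H_1\subseteq_i tP_2$ and $H_2\subseteq_i K_r\boxminus P_1$;*
3. *$H_1\subseteq_i sP_1+P_2$ and $H_2\subseteq_i K_r\boxminus K_r$;*
4. *$H_1=sP_1+P_3$ and $H_2=K_6\boxminus P_1$.*

Let $J=\overline{K_{1,4}+2P_1}$. This is $K_6$ together with a vertex that has exactly two neighbours in it.

**Theorem 2.** *The class of $(P_5,H)$-free graphs has bounded mim-width if and only if $H$ is complete or is an induced subgraph of the gem, the kite or $J$.*

In particular, the family $(P_5,\overline{K_{1,r}+sP_1})$ is bounded for $r\le4$ and unbounded for $r\ge5$.

**Theorem 3.** *Let $H_1$ and $H_2$ be connected graphs, neither of which is $K_3$ or the paw. The class of $(H_1,H_2)$-free graphs has bounded mim-width if and only if, up to exchanging $H_1$ and $H_2$, one of the following holds:*

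1. *$H_1\subseteq_i P_4$;*
2. *$H_1=P_5$ and $H_2$ is as in Theorem 2;*
3. *$H_1\in\{K_{1,3},S_{1,1,2}\}$ and $H_2$ is the hammer.*

In all bounded cases of these theorems, mim-width is quickly computable. We do not obtain the full bigenic dichotomy. Some pairs containing a graph on at most six vertices remain open, including six connected pairs with the triangle and the same six with the paw (Corollary 21).

Section 3 collects the tools. In Section 4 we prove the new bounded cases. The main step there is to show that, in the dense part of a graph, large induced matchings gather in clusters that barely overlap.

In Section 5 we give a construction in which induced matchings overlap in an expanding way. The complement of the resulting graph is locally a tree of very simple pieces, so the graph avoids many small graphs. Expanders were used for mim-width lower bounds in [7, 14]. Adding edges to suppress unwanted induced matchings is an idea that appears in [2], and partitioning edges into induced matchings goes back to Ruzsa and Szemerédi [16].

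Section 6 derives Theorems 1–3.

## 2 Preliminaries

Graphs are finite and simple. We write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$, and $G+H$ for the disjoint union. The tree $S_{h,i,j}$ is the subdivided claw with legs of lengths $h,i,j$. The class $\mathcal S$ consists of the forests whose components are paths or subdivided claws.

The graph $K_r\boxminus K_r$ consists of two copies of $K_r$ joined by a perfect matching. The graph $K_r\boxminus rP_1$ is $K_r$ with a pendant vertex attached to each vertex, and $K_r\boxminus P_1$ is $K_r$ with a single pendant vertex. We also use the following small graphs.

- The *fork* is $S_{1,1,2}$, the *diamond* is $K_4$ minus an edge, and the *gem* is $\overline{P_1+P_4}$.
- The *kite* is $\overline{S_{1,1,2}}$, that is, a diamond with a pendant vertex attached to a vertex of degree 2.
- The *paw* and the *hammer* are triangles with a pendant path of length 1 and 2, respectively.
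- The *bowtie* consists of two triangles sharing one vertex.
- $T_6$ is the six-vertex tree with two vertices of degree 3.

Two disjoint sets are *complete* (*anticomplete*) to each other if all (no) edges between them are present. We identify an edge with its set of ends. A vertex *touches* an edge if it is one of its ends or is adjacent to one. A vertex $v\notin X$ is *mixed* on $X$ if it has a neighbour and a non-neighbour in $X$. If $G[X]$ is connected, then such a vertex is mixed on an edge of $G[X]$. We often use the following immediate fact.

> **(M)** In a $P_5$-free graph, no vertex is mixed on two anticomplete connected sets.

A *module* is a set on which no vertex is mixed. A graph $G$ is *prime* if it has no module $X$ with $2\le|X|<|V(G)|$.

## 3 Mim-Width: Definition and Basic Results

A *branch decomposition* of $G$ is a subcubic tree whose leaves are the vertices of $G$. Each edge of the tree defines a cut $(X,\overline X)$. The mim-width of the decomposition is the largest size of an induced matching in one of the bipartite graphs $G[X,\overline X]$. The minimum over all decompositions is $\operatorname{mimw}(G)$.

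A matching $a_1b_1,\dots,a_pb_p$ is *semi-induced* if $a_i$ is non-adjacent to $b_j$ whenever $i\ne j$. An induced matching of $G[X,\overline X]$ is a semi-induced matching of $G$. A semi-induced matching is *homogeneous* if each of its *sides* $\{a_1,\dots,a_p\}$ and $\{b_1,\dots,b_p\}$ is a clique or an independent set. It then induces $pP_2$, $K_p\boxminus pP_1$ or $K_p\boxminus K_p$. By Ramsey's theorem, every sufficiently large semi-induced matching contains a homogeneous one of size $p$.

### 3.1 Two Reductions

**Lemma 4.** *Let $G'$ be a spanning subgraph of $G$. Suppose that every semi-induced matching of $G$ that uses no edge of $G'$ has size at most $m$. Then a decomposition of $G'$ of mim-width $w$ has mim-width at most $w+m$ for $G$.*

*Proof.* Take an induced matching of $G[X,\overline X]$. Its edges in $G'$ form an induced matching of $G'[X,\overline X]$, and it has at most $m$ other edges. ∎

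**Lemma 5.** *If $X$ is a module of $G$ and $x\in X$, then*
$$\operatorname{mimw}(G)\le\max\{1,\ \operatorname{mimw}(G[X]),\ \operatorname{mimw}(G-(X\setminus\{x\}))\}.$$

*Proof.* In a decomposition of $G-(X\setminus\{x\})$, replace the leaf $x$ by a decomposition of $G[X]$.

If a cut does not split $X$, then an induced matching across it uses at most one vertex of $X$, and we may take this vertex to be $x$. Every other cut has a side $Y\subseteq X$. A neighbour of $Y$ outside $X$ is complete to $Y$. So an induced matching across such a cut lies in $G[X]$ or has size 1. ∎

Modules can be found in polynomial time. Hence, for a hereditary class, it suffices to find decompositions of its prime members. We may likewise treat components separately.

Induced subgraphs of $K_r\boxminus K_r$ and of $K_r\boxminus rP_1$ have mim-width at most 3. To see this, list the ends of each matching edge consecutively and use the corresponding caterpillar.

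### 3.2 Known Results

The next three statements are taken from [8]. The result on $(sP_1+P_5,K_r)$ is due to [9].

**Theorem 6.** *Mim-width is bounded and quickly computable for $P_4$-free graphs. The same holds for $(H_1,H_2)$-free graphs when $(H_1,H_2)$ is one of the three families in Section 1.2, is $(P_5,\text{gem})$, or is $(H,\text{paw})$ with $H\in\{P_6,S_{1,1,3},S_{1,2,2}\}$.*

**Theorem 7.** *The class of $(H_1,H_2)$-free graphs has unbounded mim-width in each of the following cases:*

- *(a) $H_1,H_2\notin\mathcal S$;*
- *(b) $3P_1\subseteq_i H_1$ and $H_2$ is not co-bipartite;*
- *(c) $2P_2\subseteq_i H_1$, and $H_2$ is not split or contains $\overline{3P_1+P_2}$;*
- *(d) $K_{1,3}\subseteq_i H_1$, and a component of $H_2$ has a cycle of length at least 4 or has two triangles;*
- *(e) $H_1$ contains $P_6$ or $P_2+P_4$, and $H_2$ contains $K_4$ or the diamond;*
- *(f) $H_1$ contains $P_8$ or $S_{1,1,5}$, and $H_2$ contains $K_3$.*

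**Lemma 8.** *Elementary walls have unbounded mim-width, and subdividing edges does not decrease mim-width. Adding edges inside the colour classes of a proper $k$-colouring decreases mim-width by a factor of at most $k$.*

## 4 New Bounded Cases

### 4.1 Forbidding $sP_1+P_3$

**Lemma 9.** *For every $s\ge1$, the mim-width of $(sP_1+P_3,K_5+P_1)$-free graphs is bounded and quickly computable.*

*Proof.* Let $N=8s+2$, and call an independent set *large* if it has at least $N$ vertices. A vertex with two neighbours in an independent set has fewer than $s$ non-neighbours in it.

For a large independent set $I$, the *cluster* $C(I)$ is the set of vertices with at most one neighbour in $I$. Any three vertices of $C(I)$ are anticomplete to some $s$ vertices of $I$. So $G[C(I)]$ is $P_3$-free. Its components are cliques, which we call *cells*, and there are at least $N$ of them.

*Claim 1. If $I$ and $I'$ are large and $|I'\cap C(I)|>s$, then $C(I)=C(I')$.*

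A vertex of $C(I)\setminus C(I')$ would have two neighbours in $I'\cap C(I)$, giving an induced $P_3$ in $C(I)$. Hence $C(I)\subseteq C(I')$. In particular $I\subseteq C(I')$, and the reverse inclusion follows by symmetry.

Consequently, any set containing exactly one vertex of each cell of a cluster $C$ defines $C$ again. By choosing this set suitably, we obtain two facts:

- every vertex outside $C$ is complete to all but fewer than $s$ cells of $C$;
- every other cluster meets at most $s$ cells of $C$.

The *rank* of $C$ is the largest $j\le3$ such that at least $N$ cells of $C$ have at least $j$ vertices.

*Claim 2. If a vertex $v$ lies in distinct clusters $C_1,\dots,C_k$ with $k\le3$, then their ranks sum to at most 4.*

For $i=1,\dots,k$ in turn, choose $\operatorname{rank}(C_i)$ vertices from one cell of $C_i$. We require this cell to avoid $v$, to avoid the other $k-1$ clusters, and to be complete to the at most six vertices already chosen. These conditions exclude at most $1+2s+6s<N$ cells, so the choice is possible. The chosen vertices form a clique that is anticomplete to $v$. Hence there are at most four of them.

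Let $G'$ consist of the edges inside cells of rank-3 clusters, together with the edges forming two-vertex cells of rank-2 clusters. By Claim 2, each cell of a rank-3 cluster is a component of $G'$, and all other vertices have degree at most 2 in $G'$. So the components of $G'$ are cliques, paths and cycles, and $\operatorname{mimw}(G')\le2$.

Let $M$ be an induced matching of $G$ of size $N$, and let $I$ contain one end of each of its edges. The edges of $M$ lie in different cells of $C(I)$, so this cluster has rank at least 2. If its rank is 3, then all edges of $M$ belong to $G'$. If its rank is 2, then fewer than $N$ cells have three or more vertices, so some edge of $M$ belongs to $G'$.

A semi-induced matching with a side that is a clique of size 6 contains $K_5+P_1$. By Ramsey's theorem, semi-induced matchings that avoid $G'$ therefore have bounded size, and Lemma 4 applies. By Claim 1, all clusters can be found by enumerating the independent sets of size $N$. ∎

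**Theorem 10.** *For every $s\ge1$, the mim-width of $(sP_1+P_3,K_6\boxminus P_1)$-free graphs is bounded and quickly computable.*

*Proof.* Let $G$ be a connected graph in the class. By Theorem 6, we may assume that $G$ has a clique $K$ of size 31.

A vertex with a neighbour in $K$ has at most four non-neighbours in $K$. Suppose that such a vertex $v$ has a neighbour $w$ that is anticomplete to $K$. Then $w$, $v$ and five neighbours of $v$ in $K$ induce $K_6\boxminus P_1$. So, by connectivity, every vertex has a neighbour in $K$.

It follows that any six vertices have a common neighbour in $K$. An induced $K_5+P_1$ would thus extend to an induced $K_6\boxminus P_1$. Hence Lemma 9 applies. ∎

### 4.2 Forbidding $P_5$ and $J$

The following lemma handles the dense part of a graph, together with independent vertices attached to it. We allow $E=\emptyset$.

**Lemma 11.** *Let $G$ be a $P_5$-free graph with a vertex partition $(D,E)$ such that:*

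- *$G[D]$ is $(K_4+P_1)$-free;*
- *$E$ is independent, and so is $N(v)$ for every $v\in E$;*
- *any two non-adjacent vertices of $D$ have nested neighbourhoods in $E$.*

*Then a decomposition of $G$ of constant mim-width can be found in polynomial time.*

*Proof.* For an induced matching $\beta$ of size 6 in $G[D]$, let $L(\beta)$ be the set of vertices of $D$ that touch at most one edge of $\beta$. Any four such vertices are anticomplete to some edge of $\beta$. So $G[L(\beta)]$ is $K_4$-free.

Call an edge of $G[D]$ *$\beta$-regular* if it is disjoint from $V(\beta)$ and no vertex of $V(\beta)$ is mixed on it. By (M), an induced matching of $G[D]$ has at most 12 edges that are not $\beta$-regular.

*Claim 1. If $u\in D$ touches at most four edges of $\beta$, then every $\beta$-regular edge $g$ that is anticomplete to $u$ lies in $L(\beta)$.*

The ends of $g$ have the same neighbours in $V(\beta)$, and they are mixed on at most one edge of $\beta$. Moreover, $g$ cannot be complete to one edge of $\beta$ and anticomplete to another, as this gives $K_4+P_1$. So either $g\subseteq L(\beta)$, or $g$ is complete to at least five edges of $\beta$. In the second case, one of these five edges is anticomplete to $u$, which again gives $K_4+P_1$.

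Choose a maximal family $\beta_1,\dots,\beta_k$ such that the sets $L_i=L(\beta_i)$ are pairwise disjoint.

*Claim 2. If $\gamma$ is an induced matching of $G[D]$ of size at least 6, then all but at most 13 of its edges lie in a single set $L_i$.*

Take $\beta\subseteq\gamma$ of size 6. By maximality, there is a vertex $v\in L(\beta)\cap L_i$ for some $i$. Let $g\in\beta$ be anticomplete to $v$.

Suppose that each end of $g$ touches at least five edges of $\beta_i$. By (M), each end is complete to at least four of them, so $g$ is complete to two edges of $\beta_i$. One of these two is anticomplete to $v$, which gives $K_4+P_1$. Hence some end $u$ of $g$ touches at most four edges of $\beta_i$. By Claim 1, all $\beta_i$-regular edges of $\gamma\setminus\{g\}$ lie in $L_i$.

*Claim 3. No vertex $r\in D$ is anticomplete to two induced matchings $\gamma$ and $\gamma'$ of size 18 that lie in $L_i$ and $L_j$, respectively, with $i\ne j$.*

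Suppose otherwise, and let $\beta\subseteq\gamma$ consist of six $\beta_j$-regular edges. By Claim 1 for $\beta$ and $r$, some edge of $\gamma'$ lies in $L(\beta)$. An end $u$ of that edge is anticomplete to some $g\in\beta$. Since $u\in L_j$, Claim 1 for $\beta_j$ and $u$ gives $g\subseteq L_j$. This contradicts $g\subseteq L_i$.

We now bring in $E$. A *branch* is the vertex set of a component of $G[D,E]$ with at least one edge. Two vertices of $D$ with a common neighbour in $E$ are non-adjacent, so their neighbourhoods in $E$ are nested. Hence every branch $T$ has a *root* $r\in T\cap D$ that is complete to $T\cap E$.

The root is anticomplete to the rest of $T\cap D$, and no vertex of $E$ lies in a triangle. So $G[T]$ is $K_4$-free. Vertices of $D$ in different branches are adjacent, because their neighbourhoods in $E$ are not nested. Therefore each $L_i$ meets at most three branches.

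A branch is *attached* to $L_i$ if it meets $L_i$ and its root is anticomplete to an induced matching of size 18 in $L_i$. By Claim 3, a branch is attached to at most one $L_i$. Partition $V(G)$ into the following parts:

- for each $i$, the branches attached to $L_i$, together with the vertices of $L_i$ that lie in no branch;
- each unattached branch;
- each remaining vertex.

Let $G'$ consist of the edges inside parts. Every part has clique number at most 12, so Theorem 6 gives a decomposition of $G'$ of constant mim-width.

All edges outside $G'$ lie in $G[D]$. Let $\gamma$ be an induced matching of such edges, of size at least 6. By Claim 2, all but 13 of them lie in one set $L_i$. Each of these meets a branch that is not attached to $L_i$.

Suppose that 19 of them meet the same such branch, with root $r$. If $r$ lies in one of these edges, then it is anticomplete to the other 18. Otherwise $r$ has a non-neighbour in each of them, and by (M) it is anticomplete to at least 18. In both cases the branch is attached to $L_i$, a contradiction. Hence $|\gamma|\le13+3\cdot18$.

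Finally, no side of a semi-induced matching in $G[D]$ contains $K_5$. Ramsey's theorem and Lemma 4 complete the proof. Every step can be carried out in polynomial time. ∎

**Theorem 12.** *The mim-width of $(P_5,J)$-free graphs is bounded and quickly computable.*

*Proof.* Let $G$ be a prime $(P_5,J)$-free graph, and put $q=30$. For a clique $K$ of size at least $q$, let $D=D(K)$ be the set of vertices with at least two neighbours in $K$. Let $E=E(K)=V(G)\setminus D$.

As $G$ is $J$-free, every vertex of $D$ has at most three non-neighbours in $K$. So, for every set $Y$ of at most five vertices, $K\setminus Y$ contains four vertices that are complete to $Y\cap D$ and anticomplete to $Y\cap E$. We call these vertices *generic*, and write $k$ for one of them. We obtain five properties.

- **(a)** $G[D]$ is $(K_4+P_1)$-free. Otherwise, adding two generic vertices gives $J$.
- **(b)** $N(v)\cap D$ is independent for every $v\in E$. Otherwise, $v$, two adjacent neighbours of $v$ in $D$, and four generic vertices induce $J$.
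- **(c)** If $x\in D$ is mixed on an edge $vw$ of $G[E]$, then every $y\in D\setminus N[x]$ is adjacent to $v$ or $w$. Otherwise, with $x$ adjacent to $v$, the path $wvxky$ is induced.
- **(d)** Let $x,y\in D$ be non-adjacent. If $v\in E$ is adjacent to $x$ but not $y$, and $w\in E$ is adjacent to $y$ but not $x$, then $vw$ is an edge. Otherwise $vxkyw$ is induced.
- **(e)** There is no induced path $xvwu$ with $x\in D$ and $v,w,u\in E$. Otherwise $kxvwu$ is induced.

*Claim 1. At most one component of $G[E]$ has an edge.*

Suppose that $C$ and $C'$ are two such components. As $G$ is prime, some $x\in D$ is mixed on an edge $vw$ of $C$, and some $x'\in D$ is mixed on an edge $v'w'$ of $C'$. Say that $xv$ and $x'v'$ are edges. By (M), $x$ is complete or anticomplete to $C'$, and $x'$ is complete or anticomplete to $C$.

Suppose that both are anticomplete. Then $xx'$ is an edge by (c), and $wvxx'v'$ is an induced $P_5$. So we may assume that $x$ is complete to $C'$. By (b) applied to $v'$, the vertices $x$ and $x'$ are non-adjacent. By (c), $x'$ is then complete to $C$. Now $x,x',w',w$ contradict (d).

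*Claim 2. $G$ is $3K_q$-free.*

Suppose that $Q_1,Q_2,Q_3$ are pairwise anticomplete cliques of size $q$. By Claim 1, $Q_1$ and $Q_2$ are joined by a path in $G[E(Q_3)]$. A shortest such path has at most two inner vertices. Let $C$ consist of $Q_1$, $Q_2$ and this path.

The set $C$ is connected and is anticomplete to all but at most two vertices of $Q_3$. So $G-N[C]$ has a component with an edge. As $G$ is prime, some vertex $z$ is mixed on this component. Then $z$ has a neighbour in $C$, and by (M) it is complete to $C$. In particular $z\in D(Q_1)$.

Since $C$ meets both $D(Q_1)$ and $E(Q_1)$, it contains an edge $yv$ with $y\in D(Q_1)$ and $v\in E(Q_1)$. Now $y$ and $z$ are adjacent neighbours of $v$, contrary to (b).

By Claim 2 and Lemma 5, it suffices to prove the theorem for $(P_5,J,\ell K_q)$-free graphs with $\ell\le3$. We use induction on $\ell$. The case $\ell=1$ follows from Theorem 6.

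Let $\ell\in\{2,3\}$, and let $G$ be a prime graph in this class. By Theorem 6, we may assume that $G$ has a clique $K$ of size $3q$. Put $D=D(K)$ and $E=E(K)$. If $E$ is independent, then Lemma 11 applies, by (a), (b) and (d). So assume that $G[E]$ has an edge.

Any $2q$ vertices of $E$ are anticomplete to some $q$ vertices of $K$. Hence $G[E]$ is $(\ell-1)K_q$-free, and it has a decomposition of constant mim-width by induction. So does $G[D]$, by Lemma 11.

By Lemma 4 and Ramsey's theorem, we are done unless there is a homogeneous semi-induced matching $x_1v_1,\dots,x_qv_q$ with sides $X=\{x_1,\dots,x_q\}\subseteq D$ and $Q=\{v_1,\dots,v_q\}\subseteq E$. We show that in this case $G\subseteq_i K_r\boxminus K_r$ for some $r$.

If $X$ were independent, then $v_1v_2$ would be an edge by (d), and $x_1,x_3,v_1,v_2$ would contradict (c). So $X$ is a clique. By (a), every vertex of $D$ has at most three non-neighbours in $X$. By (b), every vertex of $E$ has at most one neighbour in $X$.

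Suppose that $Q$ is independent. If $c\in E$ were adjacent to two vertices $v_i$ and $v_j$, then it would be adjacent to $x_i$ and $x_j$ by (e). So every vertex of $E$ has at most one neighbour in $Q$.

As $G$ is prime, some $x\in D$ is mixed on an edge $vw$ of $G[E]$, say with $x$ adjacent to $v$. Choose $i$ such that $x_i$ is adjacent to $x$ and $\{x_i,v_i\}$ is anticomplete to $\{v,w\}$. By (b), $v_i$ is not adjacent to $x$. Then $wvxx_iv_i$ is an induced $P_5$, a contradiction.

Hence $Q$ is a clique, and (a)–(e) also hold for $Q$. Put $D'=D(Q)$. A vertex of $D\cap D'$ would be adjacent to both $x_i$ and $v_i$ for some $i$, contrary to (b). So $D\cap D'=\emptyset$.

Suppose that $u\notin D\cup D'$ has a neighbour $y\in D$. Each of $u$ and $y$ has at most one neighbour in $Q$, and $u$ has at most one neighbour in $X$. So $uyx_iv_iv_j$ is an induced path for suitable $i$ and $j$. Likewise, a neighbour $y\in D'$ of $u$ gives an induced path $uyv_ix_ix_j$. By connectivity, $V(G)=D\cup D'$.

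Let $y_1,y_2\in D$ be non-adjacent, and let $v\in D'$ be adjacent to $y_1$. Choose $w\in Q$ adjacent to $v$ but to neither $y_1$ nor $y_2$. By (c), $y_2$ is adjacent to $v$. Thus every component of the complement of $G[D]$ is a module of $G$, and so $D$ is a clique.

The same argument, with $w$ chosen in $X$, shows that $D'$ is a clique. By (b), applied to both $K$ and $Q$, the edges between $D$ and $D'$ form a matching. Hence $G\subseteq_i K_r\boxminus K_r$ for some $r$. ∎

### 4.3 The Kite and the Hammer

**Lemma 13.** *A prime $(\text{fork},\text{hammer})$-free graph $G$ is $(K_3+P_2)$-free. If it contains a triangle, then it is also $7P_2$-free.*

*Proof.* Suppose that $G-N[T]$ has a component with an edge, where $T$ is a triangle. Some vertex $u\in N(T)$ is mixed on an edge $vw$ of this component, say with $u$ adjacent to $v$. If $u$ has exactly one neighbour in $T$, then $T\cup\{u,v\}$ induces a hammer. Otherwise $u,v,w$ and two neighbours of $u$ in $T$ induce one. This proves the first statement.

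Now suppose that $G$ has a triangle and an induced matching $M$ of size 7. A vertex that is complete to one edge of $M$ touches all of them, by the first statement. It is mixed on none of them, as this would give a hammer. So it belongs to the set $U$ of vertices complete to $V(M)$.

Every vertex outside $U$ touches at most two edges of $M$, because a vertex mixed on three of them is the centre of a fork. Hence the triangle meets $U$, and $U\neq\emptyset$.

If some $u\in U$ were mixed on an edge of $G-U$, then $u$, this edge, and an edge of $M$ anticomplete to it would induce a hammer. So a component of $G-U$ that contains an edge of $M$ is complete to $U$. It is therefore a module, contradicting primeness. ∎

Arguments like the next one are familiar from the study of prime fork-free graphs; see for example [5].

**Lemma 14.** *Let $G$ be a prime graph that is $(\text{fork},\text{hammer})$-free or $(2P_2,\text{kite})$-free. If $K_8\boxminus8P_1\subseteq_i G$, then $G\subseteq_i K_r\boxminus rP_1$ for some $r$.*

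*Proof.* A *spider* is an induced $K_p\boxminus pP_1$ with $p\ge8$. We write $A=\{a_1,\dots,a_p\}$ for its clique and $B=\{b_1,\dots,b_p\}$ for its pendant vertices, with $b_i$ adjacent to $a_i$. The *trace* of an outside vertex $w$ is $N(w)\cap(A\cup B)$. We first show that, for every spider, every trace is one of

$$\emptyset,\qquad A,\qquad A\cup B,\qquad (A\setminus\{a_j\})\cup\{b_j\},\qquad A\cup\{b_j\}.\tag{1}$$

**Case 1.** *$G$ is $(\text{fork},\text{hammer})$-free.*

Suppose that $w$ has no neighbour in $B$. If $w$ is adjacent to $a_1$ but not $a_2$, then $\{a_1,w,b_1,a_2,b_2\}$ induces a fork. So the trace is $\emptyset$ or $A$.

Now let $w$ be adjacent to $b_1$. By Lemma 13, $w$ has at most two non-neighbours in $A\setminus\{a_1\}$. Suppose that $b_1$ is its only neighbour in $B$. If $w$ is adjacent to $a_3$ but not $a_2$, then $\{a_3,a_2,b_3,w,b_1\}$ induces a fork. So $w$ is complete to $A\setminus\{a_1\}$, and its trace is in (1).

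Finally, let $w$ be adjacent to $b_1$ and $b_2$. If $j\ge3$ and $w$ is adjacent to $a_j$, then it is adjacent to $b_j$, since otherwise $\{w,b_1,b_2,a_j,b_j\}$ induces a fork. So $w$ is complete to at least four edges $a_jb_j$. For any $i$, choose two of these, with indices $j,l\ne i$.

If $w$ is mixed on $a_ib_i$, then $\{w,b_j,b_l,a_i,b_i\}$ induces a fork. If $w$ is anticomplete to $a_ib_i$, then $\{w,a_j,b_j,a_i,b_i\}$ induces a hammer. So the trace is $A\cup B$.

**Case 2.** *$G$ is $(2P_2,\text{kite})$-free.*

If $w$ has at most one neighbour in $A$, then it has none in $B$, since $G$ is $2P_2$-free.

Suppose that $w$ is complete to $A$. If $w$ is adjacent to $b_1$ but not $b_2$, then $\{w,a_1,b_1,a_2,b_2\}$ induces a kite. So the trace is $A$ or $A\cup B$.

Otherwise $w$ has two neighbours and a non-neighbour $a_j$ in $A$, and these four vertices induce a diamond. To avoid a kite, $w$ must be adjacent to $b_j$. Since $G$ is $2P_2$-free, $w$ then has at least $p-2$ neighbours in $A$. If $w$ were adjacent to $b_l$ with $l\ne j$, then we could choose the diamond to avoid $a_l$ and obtain a kite. So $b_j$ is the only neighbour of $w$ in $B$. Hence $a_j$ is its only non-neighbour in $A$.

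The possible traces in this case are thus $\emptyset$, $\{a_j\}$, $A$, $A\cup B$ and $(A\setminus\{a_j\})\cup\{b_j\}$. No two of these differ only in one vertex of $B$.

Let $S_j$ be the set of vertices outside the spider with trace $\{a_j\}$. Replacing $b_j$ by any $s\in S_j$ gives another spider. A vertex outside $S_j\cup\{b_j\}$ that is adjacent to exactly one of $s$ and $b_j$ would have traces on the two spiders that differ only in this position. Hence $S_j\cup\{b_j\}$ is a module, and $S_j=\emptyset$. This proves (1).

In both cases, let $T_j$ be the set of outside vertices with one of the last two traces in (1), for the index $j$. Replacing $a_j$ by a vertex of $T_j$ gives another spider. These two traces are the only pair in (1) that differ only in $a_j$. So, as above, $T_j\cup\{a_j\}$ is a module and $T_j=\emptyset$.

Now take a maximal spider. Let $Z$, $R$ and $U$ be the sets of vertices with traces $\emptyset$, $A$ and $A\cup B$, respectively. An edge between $R$ and $Z$ would extend the spider. If $u\in U$ and $r\in R$ were non-adjacent, then $\{u,b_1,b_2,a_3,r\}$ would induce a fork and $\{u,r,a_2,a_3,b_1\}$ would induce a kite.

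So $A\cup B\cup R$ is a module, and hence equals $V(G)$. Then $R$ is a module too, so $|R|\le1$. ∎

**Theorem 15.** *The mim-width of $(\text{fork},\text{hammer})$-free graphs, and of $(P_5,\text{kite})$-free graphs, is bounded and quickly computable.*

*Proof.* Let $G$ be a prime graph in one of the two classes.

In the first class, we may assume by Theorem 6 that $G$ contains a triangle. By Lemma 13, it contains neither $8P_2$ nor $K_8\boxminus K_8$.

For the second class we use a theorem of Brandstädt and Mosca [6]: a prime $(P_5,\text{kite})$-free graph that contains an induced $2P_2$ consists of two cliques joined by a matching. Such graphs have mim-width at most 3, so we may assume that $G$ is $2P_2$-free. Again it contains neither $8P_2$ nor $K_8\boxminus K_8$.

If $G$ contains $K_8\boxminus8P_1$, then Lemma 14 applies. Otherwise $G$ has no homogeneous semi-induced matching of size 8, and every decomposition has constant mim-width. ∎

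## 5 New Unbounded Cases

### 5.1 Constructions from Walls

Part (a) of the next theorem is known [8, 15]. We include its short proof for completeness.

**Theorem 16.** *The following classes have unbounded mim-width:*

- *(a) $(5P_1,\text{diamond},\text{bowtie})$-free graphs;*
- *(b) $(3P_2,\text{diamond})$-free graphs;*
- *(c) $(3P_1,\overline{T_6})$-free graphs.*

*Proof.* We start each time from an elementary wall, and Lemma 8 gives the lower bound.

(a) Colour the vertex in row $i$ and column $j$ with $2i+j$ modulo 4. A vertex and its neighbours then receive distinct colours. Turn the four colour classes into cliques. The result is $5P_1$-free. Every triangle lies inside one colour class, so there is no induced diamond or bowtie.

(b) Subdivide every edge once, and turn the two bipartition classes of the original wall into cliques. Every edge meets one of the two cliques, and every triangle lies inside one of them.

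(c) Turn the two bipartition classes into cliques. In an induced $\overline{T_6}$, the four leaves of $T_6$ would form a 4-cycle of the wall. The wall has no 4-cycle. ∎

### 5.2 Hiding an Expander

There is a constant $0<h\le1$ with the following property (see [13]). For infinitely many $n$, there is a simple cubic graph $R$ on $n$ vertices in which every set $X$ of at most $n/2$ vertices is left by at least $h|X|$ edges.

Replace every edge of $R$ by a path of length 10, 11 or 12. From the result we form a graph $S$, the *scaffold*, whose edges are partitioned into *pieces*. There are three versions.

- **Plain.** Make no further change. Every edge is a piece.
- **Triangular.** Replace every vertex of degree 3 by a triangle, with one corner for each incident path. The pieces are these triangles and the remaining edges.
- **Bent.** Proceed as in the triangular version, but use a path $P_3$ in place of each triangle.

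Every vertex lies in at most three pieces. In the last two versions it lies in exactly two, at least one of which is a single edge. There are at most $20n$ pieces, and $|V(S)|\ge14n$. A piece is *split* by a cut if it has vertices on both sides. Put $\eta=h/100$.

**Lemma 17.** *Every cut of $S$ in which both sides have at least $|V(S)|/3$ vertices splits at least $\eta n$ pieces.*

*Proof.* Suppose not. The *territory* of $x\in V(R)$ consists of the vertices that replace $x$ and its three incident paths. Territories have at most 39 vertices, and they cover $S$.

Call $x$ *clean* if no piece of its territory is split. All but at most $2\eta n$ vertices of $R$ are clean. A clean territory lies on one side of the cut, and adjacent clean vertices have their territories on the same side.

Each side meets at least $n/10$ territories, so it contains at least $n/10-2\eta n$ clean ones. Consider the smaller of the two corresponding subsets of $V(R)$. It is left by at least $h(n/10-2\eta n)>6\eta n$ edges. All of these end at vertices that are not clean, which is impossible. ∎

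We equip $S$ with one of two kinds of colouring. In the *trivial* colouring all vertices have different colours, and the *type* of a piece is its isomorphism type. Alternatively, $S$ is plain and is properly coloured with at most four colours, and the type of a piece is its pair of colours.

Fix an integer $m$. We group the pieces into *zones*, which we view as the hyperedges of a hypergraph on $V(S)$. Initially every piece is a zone, and the hypergraph has no cycle of length at most 9. Here two zones that share two vertices count as a cycle of length 2.

As long as possible, choose $m$ ungrouped pieces of the same type at pairwise distance more than 10 in the current hypergraph. Replace them by their union, which we call a *full zone*.

This step creates no cycle of length at most 9. Such a cycle would have to use the new zone. If it entered and left through the same piece, then it existed before. If it used two different pieces, then these were at distance at most 8.

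Zones have at most $3m$ vertices, and every vertex lies in at most three zones. So the number of pieces within distance 10 of a given piece is bounded in terms of $m$. Hence, when the process stops, the number of ungrouped pieces is bounded in terms of $m$ alone. We take $n$ so large that it is at most $\eta n/2$.

Finally, define a graph $G$ on $V(S)$. Two vertices are **non-adjacent** in $G$ if

- they have the same colour, or
- they lie in a common zone and are non-adjacent in $S$.

All other pairs are adjacent. In particular, every zone induces in $G$ the disjoint union of its pieces.

For an induced subgraph $H$ of $G$, let $\Gamma_H$ be the graph on $V(H)$ whose edges are the non-adjacent pairs of different colours. Every edge of $\Gamma_H$ lies in a unique zone.

**Lemma 18.** *The graph $G$ has the following properties.*

- *(i) $\operatorname{mimw}(G)\ge\eta m/40$.*
- *(ii) If $H$ has at most nine vertices, then every 2-connected subgraph of $\Gamma_H$ lies in a single zone.*

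*Proof.* (i) Every branch decomposition has a cut with at least a third of the vertices on each side. By Lemma 17, this cut splits at least $\eta n/2$ pieces that belong to full zones. There are at most $20n/m$ full zones, so one of them has at least $\eta m/40$ split pieces. Take one edge across the cut from each of these pieces. These edges form an induced matching of $G$.

(ii) The incidence graph between $V(H)$ and the zones is a forest, because there are no short cycles. Suppose that a cycle of $\Gamma_H$ has consecutive edges $uv$ and $vw$ in different zones. The rest of the cycle connects these two zones in the incidence graph without using $v$. This is impossible in a forest.

So every cycle of $\Gamma_H$ lies in one zone. In a 2-connected graph, any two edges lie on a common cycle, and (ii) follows. ∎

Part (d) of the next theorem is due to Munaro and Yang [15]. We give a new proof of it.

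**Theorem 19.** *The following classes have unbounded mim-width:*

- *(a) $(2P_1+P_3,\;K_3+P_2,\;K_3\boxminus K_3)$-free graphs;*
- *(b) $(2P_1+P_3,\;K_6+P_1)$-free graphs;*
- *(c) $(P_1+P_4,\;P_5,\;K_5+P_1)$-free graphs;*
- *(d) $(P_1+P_2+P_3,\;K_5)$-free graphs;*
- *(e) $(P_3+2P_2)$-free bipartite graphs.*

*Proof.* By Lemma 18(i), it suffices to choose a scaffold and a colouring for which $G$ lies in the class, for every $m$.

For (a)–(c) we use the trivial colouring, so that $\Gamma_H=\overline H$. The complements of $2P_1+P_3$, $K_3+P_2$, $K_3\boxminus K_3$, $P_1+P_4$ and $P_5$ are 2-connected. By Lemma 18(ii), any induced copy of one of these five graphs lies in a single zone. Also, the non-neighbours of a vertex all lie in its own zones.

(a) Use the plain scaffold. Zones induce matchings, so they contain none of the three graphs.

(b) Use the triangular scaffold. Zones are $P_3$-free. A clique of non-neighbours of a vertex has at most $3+2$ vertices.

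(c) Use the bent scaffold. Zones are $P_4$-free and triangle-free. A clique of non-neighbours of a vertex has at most $2+2$ vertices.

(d) Use the plain scaffold. Give each vertex of degree 3 colour 0, and give its neighbours colours 1, 2 and 3. Along each path let the colours $1,2,3$ repeat cyclically, choosing the length from $\{10,11,12\}$ so that the colours at both ends fit. The neighbours of any vertex then have distinct colours. So every vertex lies in at most one zone of each type. Clearly $G$ is $K_5$-free.

Suppose that $H\cong P_1+P_2+P_3$ is induced in $G$, and let $c$ be the colour of its isolated vertex $x$. Consider two vertices of $H$ with different colours, both other than $c$. They are adjacent, since otherwise they would form with $x$ a triangle of $\Gamma_H$ with three colours, whereas a zone has only two.

Both nontrivial components of $H$ contain a vertex whose colour is not $c$. It follows that $H$ uses just one colour besides $c$. In $\Gamma_H$, the vertex $x$ is adjacent to all vertices of that colour, and every other vertex of colour $c$ is adjacent to one of them. So $\Gamma_H$ is connected. Its edges lie in zones of the same type, and hence in a single zone. But zones are $P_3$-free.

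(e) Use the plain scaffold with all paths of length 10, and its 2-colouring. Suppose that $H$ consists of a path $bab'$ and edges $a_1b_1$ and $a_2b_2$, where $a,a_1,a_2$ have the same colour. Then $\Gamma_H$ contains the cycle $a\,b_1\,a_2\,b\,a_1\,b_2$ and the path $a_1b'a_2$, so it is 2-connected. Hence $H$ lies in one zone, which is again impossible. ∎

## 6 State of the Art

### 6.1 Large Forbidden Graphs

*Proof of Theorem 1.* The four families are bounded, by Theorems 6 and 10.

Conversely, suppose that the class has bounded mim-width. By Theorem 7(a), we may assume that $H_1\in\mathcal S$. Then $3P_1\subseteq_i H_1$, so $H_2$ is co-bipartite by Theorem 7(b). As it has at least seven vertices, $H_2$ contains $K_4$.

By Theorem 7(d) and (e), $H_1$ is a disjoint union of paths and is $(P_6,P_2+P_4)$-free. So one of the following holds:

- **(I)** $H_1\subseteq_i sP_1+P_5$ for some $s$;
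- **(II)** $H_1$ has at least two nontrivial components, and all its components have at most three vertices.

Since $H_1$ has at least seven vertices, it contains $5P_1$ or $3P_2$. In both cases $H_2$ is diamond-free, by Theorem 16(a) and (b). It is also bowtie-free, by Theorem 16(a) in the first case and by Theorem 7(c) in the second.

Partition $H_2$ into cliques $A$ and $B$, with $|A|$ as large as possible. Then $|A|\ge4$, and no vertex of $B$ is complete to $A$. As there is no diamond, every vertex of $B$ has at most one neighbour in $A$. As there is no bowtie, every vertex of $A$ has at most one neighbour in $B$. Hence $H_2\subseteq_i K_r\boxminus K_r$ for some $r$.

**Case 1.** *$H_1$ is $P_3$-free.*

If $H_1$ has at most one edge, then we obtain outcome 3. Otherwise $H_2$ is $2P_2$-free, by Theorem 7(c). This forces $|B|\le1$, which is outcome 2.

**Case 2.** *$H_1$ contains $P_3$.*

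Then $H_1$ contains $2P_1+P_3$. We first show that $|B|\le1$. If $|B|\ge2$ and $|A|\ge5$, then $H_2$ contains $K_3+P_2$. If $|A|=4$, take three vertices of $B$. Either all three have neighbours in $A$, which gives $K_3\boxminus K_3$, or two vertices of $A$ are anticomplete to them, which gives $K_3+P_2$. Each of these contradicts Theorem 19(a).

So $|B|\le1$ and $|A|\ge6$. By Theorem 19(d), $H_1$ is $(P_1+P_2+P_3)$-free. In (II), the graph $H_1$ would have a component $P_3$, a second nontrivial component and a third component. So (I) holds. If $B=\emptyset$, then we obtain outcome 1.

Now let $|B|=1$. By Theorem 19(b), $H_2$ is $(K_6+P_1)$-free, so $H_2=K_6\boxminus P_1$. This graph contains $K_5+P_1$. By Theorem 19(c), $H_1$ is therefore $(P_1+P_4)$-free. Hence $H_1=sP_1+P_3$, which is outcome 4. ∎

### 6.2 Forbidding $P_5$

*Proof of Theorem 2.* The listed cases are bounded, by Theorems 6, 12 and 15.

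Conversely, suppose that the class has bounded mim-width, and let $F=\overline H$. By Theorem 7(b) and (c), $F$ is bipartite, split and $(3P_1+P_2)$-free. In particular $F$ is $(2P_2,C_4)$-free. So it is a forest with at most one nontrivial component, and that component has diameter at most 3.

If $F$ is edgeless, then $H$ is complete. Suppose that $F=K_{1,r}+iP_1$ with $r\ge1$. Then $i\le2$, and $r\le4$ by Theorem 19(c). So $H\subseteq_i J$.

Otherwise the nontrivial component has two adjacent centres, with $a$ and $b$ leaves, where $a\ge b\ge1$. Let $i$ be the number of isolated vertices. Since $F$ is $(3P_1+P_2)$-free, we have $a+i\le2$. The case $a=b=2$ gives $F=T_6$, which is excluded by Theorem 16(c). So $F\subseteq_i P_1+P_4$ or $F=S_{1,1,2}$. That is, $H$ is an induced subgraph of the gem or is the kite. ∎

### 6.3 Connected Pairs

We first record which connected graphs can be paired with a claw or a long path.

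**Lemma 20.** *Let $H$ be a connected co-bipartite graph with no cycle of length at least 4 and at most one triangle. Then $H\subseteq_i P_4$, or $H$ is $K_3$, the paw or the hammer.*

*Proof.* A $3P_1$-free tree is an induced subgraph of $P_4$. Otherwise $H$ is a triangle with trees attached. Since $H$ is $3P_1$-free, these trees form a single pendant path, of length at most 2. ∎

*Proof of Theorem 3.* The listed cases are bounded, by Theorems 2, 6 and 15.

Conversely, suppose that the class has bounded mim-width and that neither graph is an induced subgraph of $P_4$. By Theorem 7(a) and (b), we may assume that $H_1$ is a subdivided claw or a path on at least five vertices, and that $H_2$ is co-bipartite.

Suppose that $H_1$ is a subdivided claw. By Theorem 7(d) and Lemma 20, $H_2$ is the hammer. The hammer is not split, so $H_1$ is $2P_2$-free by Theorem 7(c). Hence $H_1$ is $K_{1,3}$ or $S_{1,1,2}$.

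If $H_1=P_5$, then Theorem 2 applies.

Finally, let $H_1=P_t$ with $t\ge6$. By Theorem 7(c) and (e), $H_2$ is split and $(K_4,\text{diamond})$-free. A split graph is chordal, so $H_2$ has no cycle of length at least 4. Two triangles of $H_2$ would then share at most one vertex and would give an induced $2P_2$. So Lemma 20 applies. Since the hammer is not split, $H_2$ is $K_3$ or the paw, a contradiction. ∎

**Corollary 21.** *Boundedness of mim-width is determined for all pairs of connected graphs, except when one graph is $K_3$ or the paw and the other is one of*
$$P_7,\quad S_{1,1,4},\quad S_{1,2,3},\quad S_{1,2,4},\quad S_{1,3,3},\quad S_{2,2,2}.$$

*Proof.* By Theorem 3, it remains to consider a connected graph $H$ paired with $K_3$ or the paw. The class is bounded if $H$ is an induced subgraph of $P_6$, $S_{1,1,3}$ or $S_{1,2,2}$, by Theorem 6. It is unbounded if $H\notin\mathcal S$, or if $H$ contains $P_8$ or $S_{1,1,5}$, by Theorem 7.

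Deleting the centre of $S_{2,2,3}$ leaves $P_3+2P_2$. So the class is also unbounded if $S_{2,2,3}\subseteq_i H$, by Theorem 19(e). The only connected graphs not covered are the six listed. ∎

## 7 Conclusion

We classified the mim-width of $(H_1,H_2)$-free graphs when both graphs have at least seven vertices, when one of them is $P_5$, and when both are connected and differ from the triangle and the paw. In each of these settings, bounded mim-width is also quickly computable. Every pair that is still unresolved contains a graph on at most six vertices.

**Open Problem 1.** Determine whether $(K_3,H)$-free graphs have bounded mim-width for the six graphs $H$ in Corollary 21.

We do not know the answer even for $P_7$-free bipartite graphs. For $H=S_{1,2,3}$, the corresponding question for clique-width is one of the open cases in [11].

**Open Problem 2.** Extend Theorem 1 to forbidden graphs on six vertices.

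## References

1. R. Belmonte and M. Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. *Theoret. Comput. Sci.* 511 (2013), 54–65.
2. B. Bergougnoux, É. Bonnet and J. Duron. Mim-width is paraNP-complete. ICALP 2025. arXiv:2501.05638.
3. B. Bergougnoux, J. Dreier and L. Jaffke. A logic-based algorithmic meta-theorem for mim-width. SODA 2023.
4. É. Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558, 2026.
5. A. Brandstädt, V. B. Le and H. N. de Ridder. Efficient robust algorithms for the Maximum Weight Stable Set Problem in chair-free graph classes. *Inform. Process. Lett.* 89 (2004), 165–173.
6. A. Brandstädt and R. Mosca. On the structure and stability number of $P_5$- and co-chair-free graphs. *Discrete Appl. Math.* 132 (2003), 47–65.
7. J. Brault-Baron, F. Capelli and S. Mengel. Understanding model counting for β-acyclic CNF-formulas. STACS 2015.
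8. N. Brettell, J. Horsfield, A. Munaro, G. Paesani and D. Paulusma. Bounding the mim-width of hereditary graph classes. *J. Graph Theory* 99 (2022), 117–151. arXiv:2004.05018.
9. N. Brettell, J. Horsfield and D. Paulusma. Colouring $(sP_1+P_5)$-free graphs: a mim-width perspective. Preprint, 2020.
10. B.-M. Bui-Xuan, J. A. Telle and M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. *Theoret. Comput. Sci.* 511 (2013), 66–76.
11. K. K. Dabrowski, M. Johnson and D. Paulusma. Clique-width for hereditary graph classes. In *Surveys in Combinatorics 2019*, 1–56.
12. M. Dupré la Tour, M. Lafond and N. Ndiaye. On the hardness of recognizing graphs of small mim-width and its variants. arXiv:2512.06186, 2025.
13. S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43 (2006), 439–561.
14. S. Mengel. Lower bounds on the mim-width of some graph classes. *Discrete Appl. Math.* 248 (2018), 28–32.
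15. A. Munaro and S. Yang. On algorithmic applications of sim-width and mim-width of $(H_1,H_2)$-free graphs. *Theoret. Comput. Sci.* 955 (2023). arXiv:2205.15160.
16. I. Z. Ruzsa and E. Szemerédi. Triple systems with no six points carrying three triangles. *Colloq. Math. Soc. János Bolyai* 18 (1978), 939–945.
17. M. Vatshelle. *New Width Parameters of Graphs.* PhD thesis, University of Bergen, 2012.
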